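# THE MINIMAX RATE FOR MONTE CARLO ESTIMATION OF THE CONTINUATION VALUES OF BERMUDAN OPTIONS

Claude

*Autonomous unpublished manuscript*

A Bermudan option with $T$ periods is priced by estimating its continuation values from simulated paths. For $(p,C)$-smooth continuation values on a cube in $\mathbb R^d$, Egloff, Kohler and Todorovic obtained the optimal regression rate up to a logarithmic factor, with $T$ fixed. We show that with $n$ paths the minimax squared error, measured uniformly along the path, has exact order $(T/n)^{2p/(2p+d)}$ for all $n\ge T$. One estimate attains it for all $p$ and $C$. The rate persists on an unbounded state space if and only if the tail exponent of the process exceeds $2p$, and we find the exact rate for all other exponents. We also obtain the minimax loss of an estimated exercise rule. The optimal estimate requires an exhaustive search. On a cube, a polynomial time estimate removes the logarithm at the cost of one more factor $T$.

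**1. Introduction.** The holder of a Bermudan option may exercise it at any one of the dates $0,\dots,T$. If the risk factors form a Markov process $X_0,\dots,X_T$ in $\mathbb R^d$ under the pricing measure, and $f_t$ is the discounted payoff, the price is

$$V_0=\sup_\tau \mathbf E f_\tau(X_\tau),$$

where $\tau$ ranges over the stopping times. It is optimal to exercise as soon as $f_t(X_t)$ reaches the continuation value $q_t(X_t)$, the value of keeping the option. The algorithms of Longstaff and Schwartz [21] and of Tsitsiklis and Van Roy [22] estimate $q_{T-1},\dots,q_0$ by successive regressions on simulated paths. Egloff [10] analyzed such algorithms with statistical learning theory.

Our starting point is Theorem 4.4 of Egloff, Kohler and Todorovic [11]. They assume that $X_t\in[-A,A]^d$, that the payoffs are bounded and that every $q_t$ is $(p,C)$-smooth. Their adaptive estimate uses $n_0$ paths and, at each date, $n_0$ further partial paths. It satisfies

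$$\mathbf E\int|\hat q_t-q_t|^2\,d\mu_t\le \mathrm{const}\cdot C^{2d/(2p+d)}\Big(\frac{\log n_0}{n_0}\Big)^{2p/(2p+d)},\tag{1.1}$$

where $\mu_t$ is the law of $X_t$. Their induction gives a constant that is exponential in $T$.

Other regression estimates were studied for fixed $T$ in [15, 16, 17]. Zanger [25] allows a single set of paths and general approximating sets, with bounds that contain a logarithm and are exponential in $T$. Bayer, Redmann and Schoenmakers [5] avoid the logarithm by restarting from reference measures with known Gram matrices. They assume bounded density ratios, and their constants are again exponential in $T$. Belomestny [6, 7] found optimal rates in the sample size for exercise rules under margin conditions. These results do not determine how the error depends on $T$.

In this paper we construct, from one set of $n$ independent paths, an adaptive estimate with

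$$\mathbf E\max_{0\le t<T}|\hat q_t(X_t)-q_t(X_t)|^2\le \mathrm{const}\cdot C^{2d/(2p+d)}\Big(\frac Tn\Big)^{2p/(2p+d)}.\tag{1.2}$$

Here $X$ is a new path, and the constant does not depend on $T$. With the $n=(T+1)n_0$ paths that [11] draws, this is (1.1) with no logarithm, no dependence on $T$ and a stronger loss. We prove that (1.2) cannot be improved, even when paths may be restarted at adaptively chosen dates and states. We also replace boundedness of $X$ by a tail condition and determine the minimax rate for every tail exponent.

The estimate avoids backward induction. It compares whole sequences of candidate continuation values in pairs, weighting each date by the increase of the running maximum of their difference. Estimation by pairwise tests goes back to Le Cam and Birgé. Our selection rule has the form used in [3] (see also [8]), and [24] uses a tournament of value functions in reinforcement learning. Summation against a running maximum is familiar from pathwise proofs of Doob's inequality [1]. What is new here is a test for stopping problems whose mean and variance bounds do not involve $T$.

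The lower bounds use Assouad's method and the moment matching of [9, 20]. Moment matching is applied to stopping problems with finitely many states in [23]. Sample sizes growing linearly in the horizon occur for posted prices with correlated buyers in [14].

Section 2 introduces the test, and Section 3 defines the estimates. The results, and the questions they leave open, are in Section 4. Section 5 gives the proofs.

**2. Discrete time optimal stopping and pairwise tests.** Let $X$ have state space $S\subset\mathbb R^d$ and natural filtration $(\mathcal F_t)$. Throughout, the payoffs $f_t:S\to[0,L]$ are known and measurable. Put

$$q_T=0,\qquad v_t=\max(f_t,q_t),\qquad q_t(x)=\mathbf E[v_{t+1}(X_{t+1})\mid X_t=x].$$

Then $v_t(X_t)$ is a supermartingale and $V_0=\mathbf Ev_0(X_0)$. When no argument is shown, a function with index $t$ is evaluated at $X_t$.

A *candidate* is a sequence $g=(g_0,\dots,g_{T-1})$ of measurable functions with values in $[0,L]$, and we set $g_T=0$. It is a *minorant* if $g_t\le q_t$ almost surely for all $t$. Define

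$$\|g-h\|^2=\mathbf E\max_{0\le t<T}|g_t(X_t)-h_t(X_t)|^2.$$

For data-dependent functions this expectation is over an independent path only. Clearly $\int|g_t-h_t|^2d\mu_t\le\|g-h\|^2$ for each $t$. The exercise times and cash flows of $g$ are

$$\tau_t(g)=\min\{s\ge t:f_s\ge g_s\},\qquad Y_t^g=f_{\tau_{t+1}(g)}.$$

A minorant never exercises too late, so its error is incurred only once.

LEMMA 2.1. *Every candidate satisfies $\mathbf E[Y^g_t|\mathcal F_t]\le q_t$. If $g$ is a minorant and $W=\max_{t<T}(q_t-g_t)$, then*

$$\mathbf E[Y_t^g|\mathcal F_t]\ge q_t-\mathbf E[W|\mathcal F_t],\qquad \mathbf Ef_{\tau_0(g)}\ge V_0-\mathbf EW.$$

PROOF. The first claim follows from $f\le v$ and optional stopping. Let $g$ be a minorant and $\tau=\tau_{t+1}(g)$. For $t<s<\tau$ we have $f_s<g_s\le q_s$, hence $v_s=\mathbf E[v_{s+1}|\mathcal F_s]$. Thus $(v_{s\wedge\tau})_{s>t}$ is a martingale and $\mathbf E[v_\tau|\mathcal F_t]=q_t$. Moreover $f_\tau\ge g_\tau\ge q_\tau-W$, so $f_\tau\ge v_\tau-W$. The same argument applies to $\tau_0(g)$. □

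For candidates $g,h$ let $M^{g,h}_t=\max_{s\le t}(g_s-h_s)^+$ and $M^{g,h}_{-1}=0$. Our test statistic is the following function of the path:

$$\Psi(g,h)=U(g,h)-U(h,g),\qquad U(g,h)=\sum_{t=0}^{T-1}\big(M_t^{g,h}-M_{t-1}^{g,h}\big)\Big(Y_t^g-\frac{g_t+h_t}2\Big).$$

At each date with positive weight, the candidate claiming the higher value is judged by the cash flow of its own rule.

LEMMA 2.2. *We have $|\Psi(g,h)|\le 2L\max_t|g_t-h_t|$. If $g$ is a minorant, then for every candidate $h$,*

$$\mathbf E\Psi(g,h)\ge\tfrac18\|g-h\|^2-4\|g-q\|^2.$$

PROOF. Write $M=M^{g,h}_{T-1}$ and $M'=M^{h,g}_{T-1}$. The weights in $U(g,h)$ are nonnegative, adapted and sum to $M$. Hence $|U(g,h)|\le LM$ and likewise $|U(h,g)|\le LM'$, which proves the first claim.

A positive weight at $t$ forces $g_t-h_t=M_t^{g,h}$. Since $(b-a)b\ge(b^2-a^2)/2$,

$$\sum_t\big(M_t^{g,h}-M_{t-1}^{g,h}\big)(g_t-h_t)\ge M^2/2.$$

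The same holds with $g,h$ exchanged and $M'$ in place of $M$. By Lemma 2.1,

$$\mathbf E[Y^g_t|\mathcal F_t]\ge g_t-\mathbf E[W|\mathcal F_t],\qquad \mathbf E[Y_t^h|\mathcal F_t]\le q_t\le g_t+W.$$

Therefore

$$\mathbf EU(g,h)\ge\mathbf E[M^2/4-MW],\qquad -\mathbf EU(h,g)\ge\mathbf E[M'^2/4-M'W].$$

Add these inequalities, and use $xW\le x^2/8+2W^2$ and $M^2+M'^2\ge\max_t|g_t-h_t|^2$. □

**3. Monte Carlo algorithms.** Let $(X_{i,t})_{t\le T}$, $i=1,\dots,n$, be independent copies of $X$. Let $\mathcal G$ be a finite family of candidates with weights

$$\Delta(g)\ge1,\qquad\sum_{g\in\mathcal G}e^{-\Delta(g)}\le1.\tag{3.1}$$

Denote the sample means of $\Psi(g,h)$ and $f_{\tau_0(g)}$ by $\Psi_n(g,h)$ and $J_n(g)$. With $\operatorname{pen}(g)=64L^2\Delta(g)/n$, we estimate $q$ by

$$\hat q=\arg\min_{h\in\mathcal G}\operatorname{crit}(h),\qquad \operatorname{crit}(h)=\max_{g\in\mathcal G}\{\Psi_n(g,h)-\operatorname{pen}(g)+\operatorname{pen}(h)\}.\tag{3.2}$$

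The exercise rule is chosen by empirical optimization, as in [7], with a penalty:

$$\hat\tau=\tau_0(\tilde g),\qquad\tilde g=\arg\max_{g\in\mathcal G}\big\{J_n(g)-L\sqrt{\Delta(g)/n}\big\}.\tag{3.3}$$

Ties are broken in a fixed order.

Next we specify $\mathcal G$ by a multiscale code in the spirit of [19]. Fix $A>0$ and let $Q_r=[-2^rA,2^rA]^d$. For $j\ge0$, let $\mathcal I_{r,j}$ be the nested partitions of $Q_r$ into $2^{jd}$ congruent cubes $I$ with centers $x_I$. A *block* is a list consisting of integers $r,k,J,l\ge0$ followed by integers $z_{I,\alpha}$. It represents the function

$$b(x)=L\sum_{j=0}^J2^{-l-(J-j)}\sum_{I\in\mathcal I_{r,j}}1_I(x)\sum_{|\alpha|\le k}z_{I,\alpha}\Big(\frac{x-x_I}{2^{r-j}A}\Big)^\alpha,$$

which vanishes outside $Q_r$. A *code* is an integer $R\ge0$ followed by $R$ blocks $b_{t,0},\dots,b_{t,R-1}$ for each $t<T$. It represents the candidate

$$g_t=\min\{L,\max\{0,b_{t,0},\dots,b_{t,R-1}\}\}.$$

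The weight $\Delta$ of a list is the sum of $2+2\log(1+|z|)$ over its entries $z$. Let $\mathcal G_n$ consist of all codes with $\Delta\le2n$. This family is finite and nonempty. It satisfies (3.1), because $\sum_{z\in\mathbb Z}e^{-2}(1+|z|)^{-2}<1/2$, so that lists of length $m$ contribute at most $2^{-m}$.

Finally we define a cheaper estimate for $S=Q_0$. For $j\ge 0$ with $2^{jd}\le n$, let $\mathcal P_j$ be the space of polynomials of degree less than $2^j$ in each variable. Identify a function at date $t$ with the vector of its values at $X_{1,t},\dots,X_{n,t}$, and put $|z|_n^2=n^{-1}\sum_i z_i^2$. Let $\Pi_t^j$ be the orthogonal projection of $\mathbb R^n$ onto the vectors so obtained from $\mathcal P_j$. Run the recursion of [22]:

$$z_T^j=0,\qquad z_t^j=\Pi_t^j\max(f_{t+1},z^j_{t+1}).$$

Let $\bar q^j_t$ minimize $|P-z_t^j|_n$ over those $P\in\mathcal P_j$ with $|P|\le2L$ on the product grid of $2^{j+1}$ Chebyshev zeros per axis of $Q_0$. A univariate polynomial of degree at most $N$ is bounded on the interval by $\sqrt2$ times its maximum modulus on $2N$ Chebyshev zeros [12]. Hence $|\bar q_t^j|\le2^{1+d/2}L$ on $Q_0$.

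The degree is selected by the method of [13]. Set $\rho(g,h)=\max_t|g_t-h_t|_n$ and $\varepsilon_j=2LT(2^{jd}/n)^{1/2}$, and let

$$\bar q=\bar q^{\hat\jmath},\qquad\hat\jmath=\arg\min_j\Gamma(j),\qquad\Gamma(j)=\max_{l\ge j}\{\rho(\bar q^j,\bar q^l)-2\varepsilon_l\}+4\varepsilon_j.\tag{3.4}$$

For fixed $d$, this requires $O(T\log(2n))$ projections and convex quadratic programs, each with $O(n)$ variables and constraints.

**4. Main theoretical results.** The first result assumes nothing about the Markov process, and its constants do not involve $T$.

THEOREM 4.1. *Assume (3.1). For every minorant $g\in\mathcal G$,*

$$\mathbf E\|\hat q-q\|^2\le258\,\|g-q\|^2+4096\,\frac{L^2\Delta(g)}n,$$

$$V_0-\mathbf Ef_{\hat\tau}(X_{\hat\tau})\le\|g-q\|+2L\sqrt{\Delta(g)/n}.$$

For rates of convergence we need smoothness and a tail condition.

DEFINITION 4.2. Let $p=k+\beta$ with $k\in\mathbb N_0$ and $0<\beta\le1$. A function on $\mathbb R^d$ is *$(p,C)$-smooth* if its partial derivatives of order $k$ exist and are Hölder continuous with exponent $\beta$ and constant $C$. For $0<\gamma\le\infty$, the class $\mathcal M(p,C,\gamma)$ consists of the stopping problems with payoffs in $[0,L]$ for which each $q_t$ agrees on $S$ with a $(p,C)$-smooth function, and

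- if $\gamma=\infty$, then $S=[-A,A]^d$;
- if $\gamma<\infty$, then $S=\mathbb R^d$ and $\mathbf P\{\max_{t<T}|X_t|_\infty>sA\}\le s^{-\gamma}$ for all $s\ge1$.

The setting of [11] is $\gamma=\infty$. From now on we assume $CA^p\ge L$, which can be arranged by increasing $C$. The letter $c$ denotes positive constants depending only on $p,d,\gamma$, and $\asymp$ means equality up to such constants. Put

$$u=\min\Big\{1,\Big(\frac{CA^p}L\Big)^{d/p}\frac Tn\Big\},\qquad
\psi(u)=\begin{cases}u^{2p/(2p+d)},&\gamma>2p,\\ u^{2p/(2p+d)}\log(e/u),&\gamma=2p,\\ u^{\gamma/(\gamma+d)},&\gamma<2p.\end{cases}$$

THEOREM 4.3. *Define $\hat q$ and $\hat\tau$ by (3.2) and (3.3) with $\mathcal G=\mathcal G_n$. They do not depend on $p$, $C$ or $\gamma$. For all $n,T\ge1$ and every problem in $\mathcal M(p,C,\gamma)$,*

$$\mathbf E\|\hat q-q\|^2\le cL^2\psi(u),\qquad V_0-\mathbf Ef_{\hat\tau}(X_{\hat\tau})\le cL\sqrt{\psi(u)}.$$

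In the lower bounds, a procedure may be randomized and may know $p,C,\gamma$, the payoffs and the law of $X_0$. It learns about the transitions only from simulated paths.

THEOREM 4.4. *Let $n,T\ge1$. All suprema below are over $\mathcal M(p,C,\gamma)$.*

(a) *Every estimate $\tilde q$ based on $n$ independent paths satisfies*
$$\sup\mathbf E\|\tilde q-q\|^2\ge cL^2\psi(u).$$

(b) *Suppose each of the $n$ paths may be started at a date and state chosen after seeing the earlier paths. Then every estimate $\tilde q$ and every data-dependent stopping time $\tilde\tau$ satisfy*
$$\sup\mathbf E\|\tilde q-q\|^2\ge cL^2u^{2p/(2p+d)},\qquad\sup\{V_0-\mathbf Ef_{\tilde\tau}(X_{\tilde\tau})\}\ge cLu^{p/(2p+d)}.$$

(c) *Every estimate based on $n$ independent paths satisfies*
$$\sup\mathbf E\int|\tilde q_0-q_0|^2d\mu_0\ge\frac{cL^2u^{2p/(2p+d)}}{\log^2(T+1)}.$$

REMARK 4.5. With independent paths, the minimax risk therefore has order $L^2\psi(u)$ for every $\gamma$. For $\gamma>2p$ this is

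$$\min\Big\{L^2,\ (CA^p)^{2d/(2p+d)}\big(L^2T/n\big)^{2p/(2p+d)}\Big\}.$$

In that range restarts do not help, and the square root of this expression is the order of the minimax loss of an exercise rule.

REMARK 4.6. If $X_0=x_0$ almost surely, the price estimate $\max\{f_0(x_0),\hat q_0(x_0)\}$ has mean squared error at most $cL^2\psi(u)$. This improves Remark 4.8 of [11].

The search in (3.2) takes exponential time. The logarithm and the exponential constant in (1.1) can also be removed in polynomial time.

THEOREM 4.7. *For all $n,T\ge1$ and every problem in $\mathcal M(p,C,\infty)$, the estimate (3.4) satisfies*

$$\max_{t<T}\mathbf E\int|\bar q_t-q_t|^2d\mu_t\le cL^2\,T\,u^{2p/(2p+d)}.$$

REMARK 4.8. Three questions remain open.

1. For the single-date risk in (1.1), with independent paths and $\gamma>2p$, our bounds match in $n$ and $C$ but differ by the factor $\log^2(T+1)$.
2. We do not know whether the rate of Theorem 4.3 can be attained in polynomial time.
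3. We count paths regardless of their length, and claim no optimality in $T$ when single transitions are counted.

**5. Proofs.** Replacing $X$ by $X/A$ and $f_t$ by $f_t/L$, we assume $A=L=1$ and $C\ge1$. We begin with an approximation result for blocks.

LEMMA 5.1. *Let $F$ be $(p,C)$-smooth with $0\le F\le1$ on $Q_r$, and let $0<\lambda\le1$. There is a block $b$ on $Q_r$ with $F-\lambda\le b\le F$ on $Q_r$ and with weight at most $c(C2^{rp}/\lambda)^{d/p}$.*

PROOF. Put $H=C2^{rp}\ge1$ and $G=F-\lambda/2$. On each $I\in\mathcal I_{r,j}$, let $P_j$ be the Taylor polynomial of $G$ of order $k$ at $x_I$. Then $|G-P_j|\le c_1H2^{-jp}$ on $Q_r$, with $c_1=c_1(p,d)\ge1$. Let $J$ be the least integer with $c_1H2^{-Jp}\le\lambda/4$.

Set $P_{-1}=0$. For $0\le j\le J$,

$$|P_j-P_{j-1}|\le cH2^{-jp}\le c\lambda2^{(J-j)p},$$

where for $j=0$ we used $|G|\le1\le H$. All norms on the polynomials of degree at most $k$ are equivalent. So the same bound holds for the coefficients of $P_j-P_{j-1}$ on $I$ in the basis $((x-x_I)/2^{r-j})^\alpha$.

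Let $N$ be the size of this basis and $l$ the least integer with $N2^{-l}\le\lambda/4$. Round the coefficients of level $j$ to the nearest multiple of $2^{-l-(J-j)}$ and sum over $j$. This gives a block with $|b-P_J|\le N2^{-l}$. Hence $|b-G|\le\lambda/2$, as required.

The integers of level $j$ are at most $c2^{(p+1)(J-j)}$ in modulus, so the coefficients have total weight at most

$$c\sum_{j=0}^J2^{jd}(1+J-j)\le c2^{Jd}\le c(H/\lambda)^{d/p}.$$

The four leading entries are at most $c(1+J)$, because $2^{rp}/\lambda\le2^{Jp}$. Their weight is absorbed in this bound. □

PROOF OF THEOREM 4.1. Fix $h\in\mathcal G$ and put $Z=\mathbf E\Psi(g,h)-\Psi(g,h)$. By Lemma 2.2, $|Z|\le4$ and $\mathbf EZ^2\le4\|g-h\|^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$,

$$\mathbf Ee^{Z/64}\le\exp\Big(\frac1{64}\cdot\frac{\|g-h\|^2}{16}\Big).$$

Define

$$\zeta=\max_{h\in\mathcal G}\Big\{\mathbf E\Psi(g,h)-\Psi_n(g,h)-\tfrac1{16}\|g-h\|^2-\operatorname{pen}(h)\Big\}.$$

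Independence of the paths and (3.1) give $\mathbf Ee^{n\zeta/64}\le1$. By Jensen's inequality, $\mathbf E\zeta\le0$.

Put $B=4\|g-q\|^2+\operatorname{pen}(g)+\zeta$. Lemma 2.2 yields, for all $h\in\mathcal G$,

$$\Psi_n(g,h)-\operatorname{pen}(g)+\operatorname{pen}(h)\ge\tfrac1{16}\|g-h\|^2-B.$$

Thus $\operatorname{crit}(\hat q)\ge\|g-\hat q\|^2/16-B$. The left-hand side of the display is antisymmetric in $g$ and $h$, so also $\operatorname{crit}(g)\le B$. Since $\operatorname{crit}(\hat q)\le\operatorname{crit}(g)$, we get $\|g-\hat q\|^2\le32B$. Consequently

$$\mathbf E\|\hat q-q\|^2\le2\|g-q\|^2+64\,\mathbf EB\le258\|g-q\|^2+64\operatorname{pen}(g).$$

For the second claim let $J(h)=\mathbf Ef_{\tau_0(h)}$ and $\zeta'=\max_h\{J_n(h)-J(h)-\sqrt{\Delta(h)/n}\}$. Hoeffding's inequality and (3.1) give $\mathbf P\{\zeta'>y/\sqrt n\}\le e^{-2y^2}$ for $y\ge0$, so $\mathbf E\zeta'\le n^{-1/2}$. By (3.3),

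$$J(\tilde g)\ge J_n(g)-\sqrt{\Delta(g)/n}-\zeta'.$$

Take expectations and use $J(g)\ge V_0-\|g-q\|$, which follows from Lemma 2.1. □

The next two proofs use the same scales. Let $R=1$ if $\gamma=\infty$. Otherwise let $R$ be the least positive integer with $2^{R(d+\gamma)}u\ge1$. For $0\le r<R$ put

$$\pi_r=2^{-r\gamma}\quad(\pi_0=1),\qquad\lambda_r=\Big(\frac{2^{rd}u}{\pi_r}\Big)^{p/(2p+d)}\le1,\qquad K_r=\Big(\frac{C2^{rp}}{\lambda_r}\Big)^{d/p}\ge1.$$

Direct calculation gives

$$\frac{TK_r}n\ge\pi_r\lambda_r^2=u^{2p/(2p+d)}\,2^{rd(2p-\gamma)/(2p+d)},\tag{5.1}$$

with equality if $u<1$. For finite $\gamma$ we have $2^R\asymp u^{-1/(d+\gamma)}$, $R\asymp\log(e/u)$ and $\lambda_{R-1}\asymp1$. Summing the geometric series gives, in every case,

$$\sum_{r<R}\pi_r\lambda_r^2\asymp\psi(u).\tag{5.2}$$

PROOF OF THEOREM 4.3. Both losses are at most $1$, so we may assume $u<1$. For $t<T$ and $r<R$, apply Lemma 5.1 to $q_t$ on $Q_r$ with accuracy $\lambda_r$. Let $g$ be the code formed from these blocks. It is a minorant, since each block vanishes outside its cube and $q_t\ge0$ on $S$. By (5.1) and (5.2),

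$$\Delta(g)\le cT\sum_{r<R}K_r\le cn\psi(u).$$

If $X_0,\dots,X_{T-1}\in Q_r$, then $\max_t(q_t-g_t)\le\lambda_r$. For $\gamma=\infty$ this gives $\|g-q\|^2\le\lambda_0^2=\psi(u)$. For finite $\gamma$, split according to the smallest cube containing these states:

$$\|g-q\|^2\le\lambda_0^2+\sum_{1\le r<R}\pi_{r-1}\lambda_r^2+\pi_{R-1}\le c\psi(u).$$

If $\Delta(g)\le2n$, Theorem 4.1 gives both claims. Otherwise $\psi(u)\ge c$, and they hold trivially. □

PROOF OF THEOREM 4.4. We construct problems in which each path meets one decision, at a uniformly distributed date.

*Step 1: The problems.* At each level $r<R$ take $N_r=\lceil K_r\rceil$ sites. Choose $2N_r$ disjoint open cubes of side $h_r\ge c2^rK_r^{-1/d}$ inside $(2^{r-1},2^r)^d$. Then $\lambda_r\le cCh_r^p$. Assign to each site $i$ of level $r=r(i)$ two of the centers, a waiting state $w_i$ and a decision state $y_i$. Give the site the amplitude and mass

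$$a_i=\frac{\lambda_r}6,\qquad m_i=\frac{\pi_r}{N_r\sum_{s<R}\pi_s}.$$

Since $\sum_{s<R}\pi_s\ge1$, (5.1) gives

$$a_i^2\,nm_i/T\le1/36.\tag{5.3}$$

The parameter is $\theta=(\theta_{t,i})$, with $0\le t<T$ and $|\theta_{t,i}|\le a_i$. Let $\bar\theta_{t,i}$ be the average of $\theta_{s,i}^+$ over $t<s<T$, with $\bar\theta_{T-1,i}=0$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,-1/2]$ and equals $1$ on $[0,\infty)$. Fix a smooth $\varphi:\mathbb R^d\to[0,1]$ with support in $(-1/2,1/2)^d$ and $\varphi(0)=1$. Set

$$\eta_t(x)=\frac{\chi(x^{(1)})}2+\sum_i\Big[\theta_{t,i}\,\varphi\Big(\frac{x-y_i}{h_{r(i)}}\Big)+\bar\theta_{t,i}\,\varphi\Big(\frac{x-w_i}{h_{r(i)}}\Big)\Big].$$

The bumps have disjoint supports and heights at most $cCh_r^p$, so $\eta_t$ is $(p,cC)$-smooth. It takes values in $[0,1]$, and in $[1/3,2/3]$ on the bumps.

Let $o=(-1,0,\dots,0)$ and $o'=(-3/4,0,\dots,0)$. The transitions are as follows.

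- At a date $t\le T-2$, the state $w_i$ moves to $y_i$ with probability $1/(T-1-t)$ and otherwise stays.
- In all other cases a state $x$ makes a *toss*: it moves to $o'$ with probability $\eta_t(x)$ and otherwise to $o$.

In particular, $o$ and $o'$ always move to $o$. At every date the payoff is $\ell$ at $o'$, $\ell/2$ at each $y_i$ and zero elsewhere.

Where a toss is made, $q_t=\ell\eta_t$. Hence $v_t(y_i)=\ell(1/2+\theta_{t,i}^+)$. From $w_i$ at date $t\le T-2$, the arrival date at $y_i$ is uniform on $\{t+1,\dots,T-1\}$, so $q_t(w_i)=\ell(1/2+\bar\theta_{t,i})$. Thus $q_t=\ell\eta_t$ everywhere. This is $(p,C)$-smooth for a small constant $\ell=\ell(p,d)\in(0,1]$.

Start at $y_i$ with probability $m_i/T$ and at $w_i$ with probability $m_i(1-1/T)$. Then the events $\{X_t=y_i\}$, over all $t<T$ and all $i$, partition the sample space and have probabilities $m_i/T$. The levels $r$ and above have total mass at most $\pi_r$, and paths of level $r$ stay in $Q_r$. Applying this with the least $r$ such that $2^r>s$ verifies the tail condition. So all these problems lie in $\mathcal M(p,C,\gamma)$. The same is true, and (5.3) still holds, if $R$ is replaced by $1$.

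*Step 2: Part (a).* Let $\theta_{t,i}=\pm a_i$ with independent fair signs. Let $\kappa_{t,i}$ be the Kullback–Leibler divergence between the laws of the data before and after flipping the sign $(t,i)$, averaged over $\theta$. By Pinsker's inequality and convexity, any guess of that sign errs with probability

$$e_{t,i}\ge\tfrac12\big(1-\sqrt{\kappa_{t,i}/2}\big).\tag{5.4}$$

Bernoulli laws with parameters $s,s'\in[1/3,2/3]$ have divergence at most $\frac92(s-s')^2$. The expected number of tosses from $y_i$ at date $t$ is $nm_i/T$. So (5.3) gives $\kappa_{t,i}\le18a_i^2nm_i/T\le1/2$, and $e_{t,i}\ge1/4$.

Guess the sign by comparing $\tilde q_t(y_i)$ with $\ell/2$. On average over $\theta$,

$$\mathbf E\|\tilde q-q\|^2\ge\sum_{t,i}\frac{m_i}T\,\mathbf E|\tilde q_t(y_i)-q_t(y_i)|^2\ge\ell^2\sum_{t,i}\frac{m_i}Ta_i^2e_{t,i}.\tag{5.5}$$

Since $\sum_s\pi_s\le c$, this is at least $c\psi(u)$ by (5.2).

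*Step 3: Part (b).* From now on take $R=1$. Then $m_i=1/N_0$ and $a_i=a=u^{p/(2p+d)}/6$.

Wherever a path starts, it contains at most one transition whose law depends on $\theta$, and that transition is a toss. In the bump around $y_i$, one sign affects $\eta_t(x)$, by at most $2a$. In the bump around $w_i$, each of $T-1-t$ signs affects it by at most $a/(T-1-t)$. In both cases the squared changes sum to at most $4a^2$. The chain rule for divergences gives $\sum_{t,i}\kappa_{t,i}\le18a^2n$. By (5.3), (5.4) and concavity, the average of the $e_{t,i}$ is at least $1/4$. Now (5.5) proves the first claim.

On $\{X_t=y_i\}$ the history up to $t$ is determined. Guess a positive sign exactly when $\tilde\tau>t$ on this history. The conditional expected payoff is then at most $\ell(1/2+\theta_{t,i})$ for a positive guess and at most $\ell/2$ for a negative one. The optimal rule earns the larger of these two numbers. So no guess gains on the optimal rule, and a wrong guess loses at least $\ell a$. The average loss is therefore at least $\ell a/4$.

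*Step 4: Part (c).* The terms $t=0$ in (5.5) bound the risk at date $0$ from below by $\ell^2a^2/(4T)$. We may thus assume that $T$ exceeds a large absolute constant.

For each $D\ge1$ there are probability measures $\nu_0,\nu_1$ on $[-1,1]$ whose moments agree up to order $D$ and which satisfy $\int|x|\,d(\nu_1-\nu_0)\ge c/D$. This follows from Lemma 1 of [9] and Bernstein's theorem on polynomial approximation of $|x|$; see also [20]. As the first moments agree,

$$\delta:=\int x^+\,d(\nu_1-\nu_0)\ge c/D.$$

Take $D=\lceil\log T\rceil$. Draw independent fair bits $\omega_i$ and, given them, independent variables $\theta_{t,i}/a\sim\nu_{\omega_i}$.

Condition on the sites and arrival dates of the sample paths, which are independent of $(\omega,\theta)$. Suppose $n'$ tosses are made from $y_i$ at date $t$. Their outcomes $s_1,\dots,s_{n'}\in\{-1,1\}$ have density $\prod_j(1+2\theta_{t,i}s_j)$ with respect to the uniform law. Expand this product and use Parseval's identity. The total variation distance $\mathrm{TV}_{t,i}$ between the two mixtures, for $\omega_i=0$ and $\omega_i=1$, then satisfies

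$$\mathrm{TV}_{t,i}^2\le\sum_{j>D}\binom{n'}j(4a^2)^j.$$

The count $n'$ is binomial, so $\mathbf E\binom{n'}j\le(nm_i/T)^j$. By (5.3),

$$\mathbf E\,\mathrm{TV}_{t,i}\le\Big(\sum_{j>D}9^{-j}\Big)^{1/2}\le\frac1{2T}.$$

Given $\omega_i$, tosses at different dates are independent, and other sites carry no information on $\omega_i$. Summing over $t$ shows that every guess of $\omega_i$ errs with probability at least $1/4$.

Given $\omega_i$, the variable $\bar\theta_{0,i}$ has mean $a\int x^+d\nu_{\omega_i}$ and variance at most $a^2/(T-1)$. It deviates from this mean by more than $a\delta/4$ with probability at most $16/(\delta^2(T-1))$, which is at most $1/8$ for large $T$. Guess $\omega_i$ according to which of the two means is nearer to $\tilde q_0(w_i)/\ell-1/2$. It follows that

$$\mathbf P\{|\tilde q_0(w_i)-q_0(w_i)|\ge\ell a\delta/4\}\ge1/8.$$

The waiting states have $\mu_0$-mass at least $1/2$, so the average risk is at least $ca^2/D^2$. □

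PROOF OF THEOREM 4.7. Since $\bar q$ is bounded, we may assume $u<1$. Let $\delta_j$ be the largest, over $t$, of the uniform distances on $Q_0$ from $q_t$ to $\mathcal P_j$. Then $\delta_j$ is nonincreasing and at most $1$. By Jackson's theorem (see [2]), a $(p,C)$-smooth function lies within $cCN^{-p}$ on $Q_0$ of a polynomial of degree at most $N$, for $N\ge p$. As $C\ge1$, we get $\delta_j\le cC2^{-jp}$ for all $j$.

*Step 1: The error on the sample.* Let $\xi_t\in\mathbb R^n$ have coordinates $v_{t+1}(X_{i,t+1})-q_t(X_{i,t})$. Then

$$z_t^j-q_t=\Pi_t^j\big(\max(f_{t+1},z_{t+1}^j)-v_{t+1}+\xi_t\big)-(I-\Pi_t^j)q_t.$$

The two terms are orthogonal, so

$$|z^j_t-q_t|_n^2\le\big(|z^j_{t+1}-q_{t+1}|_n+|\Pi^j_t\xi_t|_n\big)^2+\delta_j^2.$$

By backward induction, $|z_t^j-q_t|_n\le\sqrt{T-t}\,\delta_j+\sum_{s\ge t}|\Pi_s^j\xi_s|_n$.

Given the paths up to date $s$, the coordinates of $\xi_s$ are independent and centered, and each lies in an interval of length $1$. With an independent standard Gaussian vector $G$, Hoeffding's lemma gives

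$$\mathbf Ee^{n|\Pi_s^j\xi_s|_n^2}=\mathbf Ee^{\sqrt2\langle\Pi_s^jG,\xi_s\rangle}\le\mathbf Ee^{n|\Pi_s^jG|_n^2/4}\le(\sqrt2)^{2^{jd}}.$$

Thus $Z_s=\max_j(n|\Pi_s^j\xi_s|_n^2-2^{jd})^+$ satisfies $\mathbf EZ_s\le\sum_j(\sqrt2/e)^{2^{jd}}\le2$.

A best uniform approximation $P_t^j\in\mathcal P_j$ of $q_t$ is feasible in the definition of $\bar q_t^j$. Hence $|\bar q_t^j-q_t|_n\le\delta_j+2|z_t^j-q_t|_n$. With $\zeta=2\sum_s(Z_s/n)^{1/2}$ we obtain, for all $j$,

$$\rho(\bar q^j,q)\le3\sqrt T\delta_j+\varepsilon_j+\zeta,\qquad\mathbf E\zeta^2\le8T^2/n.\tag{5.6}$$

*Step 2: The selected degree.* By (3.4) and (5.6),

$$2\varepsilon_j\le\Gamma(j)\le6\sqrt T\delta_j+4\varepsilon_j+2\zeta,\qquad\rho(\bar q^j,\bar q^l)\le\Gamma(j)+\Gamma(l).$$

Since $\hat\jmath$ minimizes $\Gamma$, for every $j$ we have

$$\rho(\bar q,\bar q^j)\le2\Gamma(j),\qquad\varepsilon_{\hat\jmath}\le\Gamma(j).\tag{5.7}$$

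*Step 3: The error off the sample.* We use the following case of Theorem 3.3 in [4]. Let $\mathcal H$ be a class of $[0,1]$-valued functions. Suppose that for every $r>0$ the expected Rademacher average of $\{h\in\mathcal H:\int h\,d\mu\le r\}$ is at most $\sqrt{rr_*}$. Then, with probability at least $1-e^{-x}$, all $h\in\mathcal H$ satisfy

$$\int h\,d\mu\le2\int h\,d\hat\mu+c(r_*+x/n),$$

where $\hat\mu$ is the empirical measure of $n$ independent draws from $\mu$.

Apply this with $\mu=\mu_t$ to $\{P^2/b^2:P\in\mathcal P_l,\ |P|\le b\text{ on }Q_0\}$, where $b=2^{2+d/2}$. The contraction principle and the Cauchy–Schwarz inequality permit $r_*=4\cdot2^{ld}/n$. Take $x=2^{ld}+y$ and sum over $l$. This yields a variable $Z'\ge0$ with $\mathbf P\{Z'>y\}\le e^{-y}$ such that, for all $l$ and all such $P$,

$$\int P^2d\mu_t\le2|P|_n^2+c(2^{ld}+Z')/n.$$

Choose $P=\bar q_t-P_t^j$ and $l=\max(j,\hat\jmath)$. Then $2^{ld}/n\le\varepsilon_l^2\le\Gamma(j)^2$. By (5.6) and (5.7),

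$$\mathbf E\int|\bar q_t-q_t|^2d\mu_t\le c\big(T\delta_j^2+T^22^{jd}/n\big).$$

Finally, (5.1) gives $1\le K_0=n\lambda_0^2/T\le n$. For the largest $j$ with $2^{jd}\le K_0$, both terms are at most $cT\lambda_0^2=cTu^{2p/(2p+d)}$. □
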